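\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{dummy}{Dummy}[section]
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
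\newcommand\cZ{\mathcal Z}
\newcommand\mono{\hookrightarrow}
\newcommand\epi{\twoheadrightarrow}
\newcommand\id{\mathrm{id}}
\newcommand\rev{\mathrm{rev}}
\newcommand\one{\mathbf 1}
\newcommand\rH{\mathrm H}
\renewcommand\Vec{\mathbf{Vec}}
\newcommand\sVec{\mathbf{sVec}}
\newcommand\Rep{\mathbf{Rep}}
\newcommand\Pic{\mathbf{Pic}}
\newcommand\Aut{\mathbf{Aut}^{\mathrm{br}}}
\DeclareMathOperator\FPdim{FPdim}
\DeclareMathOperator\Hom{Hom}
\newcommand\define[1]{\emph{#1}}

\title{Galois-modular extensions and the square root of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The main theorem of Johnson-Freyd's paper on Schopieray's conjecture states that every braided fusion category has a nondegenerate extension with integral centralizer. We show that this statement and the conjecture are false, by constructing a pseudounitary counterexample. We then give a short proof of the corrected theorem. The simple objects of the centralizer can always be given dimensions in $\bZ\cup\sqrt2\,\bZ$, and $\sqrt2$ can be avoided exactly when a certain invertible object exists, in particular whenever the M\"uger centre is Tannakian. The proof uses neither Witt groups nor fusion $2$-categories. It includes a new proof, by Gauss sums, that slightly degenerate categories have minimal nondegenerate extensions.
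\end{abstract}
\maketitle

\section{Galois-modular extensions}

We work over $\bC$, with \cite{DGNO,EGNO} as general references. Let $\cM$ be a fusion category with braiding $c$. The \define{centralizer} $\cK'$ of a fusion subcategory $\cK\subset\cM$ consists of the objects $x$ with $c_{y,x}c_{x,y}=\id$ for all $y\in\cK$. The centralizer of $\cM$ in itself is its \define{centre} $Z_2(\cM)$. One calls $\cM$ \define{nondegenerate} if its centre is $\Vec$, and \define{slightly degenerate} if its centre is $\sVec$. We always write $f$ for the odd simple object of $\sVec$.

A \define{nondegenerate extension} of a braided fusion category $\cB$ is a full braided embedding $\cB\mono\cM$ with $\cM$ nondegenerate. The Drinfel'd centre $Z_1(\cB)$ provides one, but its centralizer is as complicated as $\cB$ itself. It is natural to ask for something smaller.

\begin{definition}
A nondegenerate extension $\cB\mono\cM$ is \define{minimal} if $\cB'=Z_2(\cB)$. It is \define{Galois} if $\cB'$ is \define{integral}, meaning that all its objects have integer Frobenius--Perron dimension.
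\end{definition}

The second name reflects a theorem of Plavnik, Schopieray, Yu, and Zhang: when $\cM$ is modular, $\cB'$ is integral exactly when the Galois action on simple objects preserves $\cB$ \cite[Theorem~4.1.6]{PSYZ}. Minimal extensions need not exist, and Schopieray conjectured instead that every premodular category has a modular extension which is Galois (see \cite{Sch}). The Main Theorem of \cite{JF} asserts that every braided fusion category $\cB$ has a Galois extension, which can be taken pseudounitary if $\cB$ is.

That assertion cannot be proved at full strength, because it is false. We will refute it and determine exactly when its conclusion holds. Call a braided fusion category \define{$\sqrt2$-integral} if the Frobenius--Perron dimension of each simple object lies in $\bZ\cup\sqrt2\,\bZ$.

\begin{definition}
A \define{sign object} in a $\sqrt2$-integral braided fusion category is an object $t$ with $t\otimes t\cong\one$ which centralizes precisely those simple objects that have integer dimension.
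\end{definition}

\begin{mainthm}\leavevmode
\begin{enumerate}
\item[(a)] There is a pseudounitary braided fusion category with no Galois extension.
\item[(b)] Every braided fusion category $\cB$ has a nondegenerate extension whose centralizer $\cD$ is $\sqrt2$-integral. If $Z_2(\cB)$ is Tannakian, then $\cD$ can be taken integral. If $\cB$ is pseudounitary, then every extension with $\sqrt2$-integral centralizer is pseudounitary, hence modular.
\item[(c)] For any $\cD$ as in \textup{(b)}, $\cB$ has a Galois extension if and only if $\cD$ has a sign object. This is so whenever $\rH^2(G;\bZ/2)=0$, where $\Rep(G)$ is the maximal Tannakian subcategory of $Z_2(\cB)$.
\end{enumerate}
\end{mainthm}

\begin{remark}\label{rem:gap}
The error in \cite{JF} is in the proof of its Proposition~3.5, which claims that a slightly degenerate category $\cN$ of dimension $2|K|^2$ containing $\Rep(K)$ must be integral. Let $\cI$ be an Ising category, with simple objects $\one,\psi,\sigma$. Then $\cN=\cI\boxtimes\sVec$ has dimension $8$ and contains $\Rep(\bZ/2)=\langle\psi\otimes f\rangle$, yet $\FPdim\sigma=\sqrt2$. The argument given there excludes $f\otimes x\cong x$ for simple objects of $\cN$. What it needs is to exclude this in the deequivariantization $\cN_K$, where it does happen for $x=\sigma$. Later statements that rely on existence, such as those in \cite{Sch}, need existence as a hypothesis.
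\end{remark}

Part (b) is what the argument of \cite{JF} does establish, and we keep its main idea, which is to enlarge a finite group until the obstructions vanish. That argument rests on the computation of relative Witt groups \cite{JOY}, the Johnson-Freyd--Reutter theorem on minimal extensions \cite{JFR}, the torsor of minimal extensions \cite{LKW}, and the obstruction theory of \cite{GVR}. Ours uses none of these. Its one substantial input is the extension theory of \cite{ENO10}, which \cite{JF} also uses. Two things make this possible. We deal with the group before the fermion $f$, so that no group ever has to act on a minimal extension. We then remove $f$ from the centre by a Gauss sum argument, which replaces the $2$-categorical calculation of \cite{JFR}.

Section~\ref{sec:counter} proves (a) and can be read on its own. Section~\ref{sec:main} gives the main construction and settles the Tannakian case, and Section~\ref{sec:super} completes (b) and (c). For $a$ invertible and $m$ simple, we write $q(a)$ and $\beta(a,m)$ for the scalars $c_{a,a}$ and $c_{m,a}c_{a,m}$. The following standard facts are used throughout.

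\begin{enumerate}
\item[(F1)] For $\cK\subset\cM$ we have $\FPdim\cK\cdot\FPdim\cK'=\FPdim\cM\cdot\FPdim(\cK\cap Z_2(\cM))$, and likewise for global dimensions. If $\cM$ is nondegenerate, then $\cK''=\cK$ \cite[Theorems~3.10 and~3.14]{DGNO}.
\item[(F2)] If $\FPdim\cM\in\bZ$, then $\cM$ is pseudounitary, that is, $\dim\cM=\FPdim\cM$. Moreover the numbers $\FPdim(x)^2$, for $x$ simple, are integers, and their classes modulo rational squares define a grading of $\cM$ \cite[Propositions~8.24 and~8.27]{ENO05}, \cite[Theorem~3.10]{GN}.
\item[(F3)] Equivariantization $\cY\mapsto\cY^H$ and deequivariantization $\cP\mapsto\cP_H$ identify braided $H$-crossed fusion categories with braided fusion categories containing $\Rep(H)$. They match $H$-stable subcategories with subcategories containing $\Rep(H)$, and $\FPdim\cY^H=|H|\FPdim\cY$. The centralizer of $\Rep(H)$ is $\cY_e^H$, whose centre is $Z_2(\cY_e)^H$. The grading of $\cY$ is faithful if and only if $\Rep(H)\cap Z_2(\cY^H)=\Vec$. Each simple object of $\cY^H$ is a sum of simple objects of $\cY$ from one orbit, and all orbits occur \cite[\S\S4.2 and~4.4]{DGNO}.
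\end{enumerate}

\section{The counterexample}\label{sec:counter}

This section proves part (a). The obstruction is the following.

\begin{proposition}\label{prop:necessary}
If a $\sqrt2$-integral braided fusion category $\cB$ has a Galois extension, then $\cB$ has a sign object.
\end{proposition}
\begin{proof}
Let $\cB\mono\cM$ be Galois. Then $\FPdim\cM=\FPdim\cB\cdot\FPdim\cB'$ is an integer. By (F2), the simple objects $x$ for which $\FPdim(x)^2$ has odd squarefree part span a fusion subcategory $\cM_0\subset\cM$ of index $1$ or $2$. By (F1), $\cM_0'$ has dimension $1$ or $2$, so $\cM_0'=\langle t\rangle$ with $t\otimes t\cong\one$, and $\langle t\rangle'=\cM_0$. Since $\cB'$ is integral, $\cB'\subset\cM_0$. Therefore $t\in\cB''=\cB$.
\end{proof}

We will write down a category with two sign objects, and equivariantize it so that neither survives.

Let $A$ be the group of even subsets of $\{1,\dots,6\}$ under symmetric difference. We write it additively and abbreviate $\{1,2,3,5\}$ to $1235$. The function $q(v)=(-1)^{|v|/2}$ is a quadratic form with associated bicharacter $(-1)^{v\cdot w}$, where $v\cdot w=|v\cap w|\bmod2$. The radical of this bicharacter is generated by $f=123456$, and $q(f)=-1$. Recall that quadratic forms classify pointed braided fusion categories, and that form-preserving homomorphisms classify braided functors between them up to isomorphism \cite[\S8.4]{EGNO}. Let $\cA$ be the category given by $(A,q)$, and set
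\[ \cC=\cI\boxtimes\cA. \]
Here $\cI$ is a braided Ising category, so $\sigma\otimes\sigma\cong\one\oplus\psi$ and $q(\psi)=\beta(\psi,\sigma)=-1$. The invertible objects of $\cC$ form the group $V=\langle\psi\rangle\oplus A$. The other simple objects are $z\otimes\sigma$, with $z\in V$ determined modulo $\psi$. The element $u=\psi+f$ centralizes $V$, and satisfies $q(u)=1$ and $\beta(u,\sigma)=-1$. The sign objects of $\cC$ are $\psi$ and $u$.

\begin{proposition}\label{prop:autos}
A braided autoequivalence of $\cC$ is determined up to monoidal isomorphism by its permutation of the simple objects. For every $\pi\in S_6$ and every four-element set $w$, there is one with
\[ \psi\mapsto\psi,\qquad \sigma\mapsto w\otimes\sigma,\qquad v\mapsto\pi v+(w\cdot\pi v)\,u\quad(v\in A). \]
\end{proposition}
\begin{proof}
A braided functor out of $\cI\boxtimes\cA$ is the same as a pair of braided functors, out of $\cI$ and $\cA$, whose images centralize each other. An autoequivalence fixing all simple objects restricts to one of each factor. The restriction to $\cA$ is trivial by the classification just recalled. The restriction to $\cI$ is trivial because every tensor autoequivalence of an Ising category is isomorphic to the identity \cite[Lemma~2.16]{EM}. This proves the first claim.

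Since $q(w)=1$, the subcategory $\langle w\rangle$ has trivial associator and braiding. Hence $X\mapsto X\boxtimes w^{\otimes\deg X}$ is a braided functor on $\cI$, where $\deg\sigma=1$ and $\deg\one=\deg\psi=0$. The displayed homomorphism $A\to V$ preserves $q$, so it defines a braided functor on $\cA$. The image of $v$ has double braiding $(-1)^{w\cdot\pi v}$ with both $w$ and $\sigma$, so it centralizes $w\otimes\sigma$. We obtain a braided endofunctor of $\cC$. As $w\cdot f=0$, it permutes the simple objects, so it is an equivalence.
\end{proof}

These autoequivalences fix $\psi$, $f$, and $u$. Let $\Phi$ and $\Psi$ be the ones attached respectively to
\[ (\pi,x)=\bigl((1\,2)(3\,4),\ 1235\bigr)\qquad\text{and}\qquad(\tau,y)=\bigl((5\,6),\ 1356\bigr). \]
Then $\pi y=2456$ and $\tau x=1236$, so
\[ x+\pi y=1346,\qquad y+\tau x=25=1346+f,\qquad x\cdot\pi y=0,\qquad y\cdot\tau x=1. \]
For $v\in A$, put $v'=\pi\tau v=\tau\pi v$. Since $f\cdot v'=0$,
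\[ \Phi\Psi(v)=v'+\bigl((x+\pi y)\cdot v'\bigr)u=v'+\bigl((y+\tau x)\cdot v'\bigr)u=\Psi\Phi(v). \]
We also have
\begin{equation}\label{eq:defect}
\Phi(y)+x=1346,\qquad \Psi(x)+y=25+u=1346+\psi.
\end{equation}
Because $\psi\otimes\sigma\cong\sigma$, this gives $\Phi\Psi(\sigma)\cong\Psi\Phi(\sigma)$. By Proposition~\ref{prop:autos}, the classes of $\Phi$ and $\Psi$ commute and have finite order.

\begin{proposition}\label{prop:action}
For some $N$, the group $G=(\bZ/N)^2$ has a braided action on $\cC$ in which the generators act by $\Phi$ and $\Psi$, and $f$ lifts to an object $\tilde f\in\cC^G$ with $\tilde f\otimes\tilde f\cong\one$.
\end{proposition}
\begin{proof}
Consider the $2$-group of braided autoequivalences $F$ equipped with an isomorphism $F(f)\cong f$ that respects a fixed isomorphism $f\otimes f\cong\one$. Each $F$ has two such structures, differing by a sign. They are isomorphic, via the monoidal automorphism of the identity given by any character of $A$ that is $-1$ on $f$. So $\Phi$ and $\Psi$ define a homomorphism from $(\bZ/N)^2$ to $\pi_0$ of this $2$-group, for all sufficiently divisible $N$.

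The obstruction to lifting it to the $2$-group lies in $\rH^3((\bZ/N)^2;\pi_1)$, where $\pi_1$ is finite, and it is compatible with inflation. The colimit of these groups over $N$ is the continuous cohomology group $\rH^3(\hat\bZ^2;\pi_1)$. This is zero, since $\hat\bZ^2$ has cohomological dimension $2$ \cite[Chapter~I, \S3]{Serre}. Hence the obstruction vanishes for some $N$.
\end{proof}

Put $\cB=\cC^G$. This category is $\sqrt2$-integral by (F3), and so pseudounitary by (F2).

\begin{proposition}\label{prop:nosign}
The category $\cB$ has no sign object.
\end{proposition}
\begin{proof}
By (F3), a sign object of $\cB$ lies over a sign object of $\cC$, that is, over $\psi$ or $\psi+f$. Multiplying by $\tilde f$ if necessary, we get an equivariant structure on $\psi$ with an equivariant isomorphism $\psi\otimes\psi\cong\one$. This makes $R=\one\oplus\psi$ a $G$-equivariant algebra in $\cC$. So $G$ acts on the set of isomorphism classes of right $R$-modules in $\cC$, and $g(z\otimes M)\cong g(z)\otimes g(M)$ for $z\in V$.

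As an algebra, $R\cong\sigma\otimes\sigma^*$, so $X\mapsto X\otimes\sigma^*$ is an equivalence from $\cC$ to the category of right $R$-modules. Thus the modules $M_z=z\otimes\sigma^*$, for $z\in V$, are pairwise nonisomorphic, and they are all the modules whose underlying object is simple. Comparing underlying objects gives $\Phi(M_0)\cong M_{x+i\psi}$ and $\Psi(M_0)\cong M_{y+j\psi}$ for some $i,j\in\bZ/2$. Therefore
\[ \Phi\Psi(M_0)\cong M_{\Phi(y)+x+(i+j)\psi},\qquad \Psi\Phi(M_0)\cong M_{\Psi(x)+y+(i+j)\psi}. \]
By \eqref{eq:defect} the subscripts differ by $\psi$. This is impossible, because $G$ is abelian.
\end{proof}

Propositions~\ref{prop:necessary} and~\ref{prop:nosign} prove part (a). With its positive spherical structure, $\cB$ is also a counterexample to Schopieray's conjecture.

\begin{remark}
The example was suggested by the obstruction in $\rH^2(G;\bZ/2)$ to extending a group action from a slightly degenerate category to a minimal extension, studied in \cite{GVR,BB,ABK}. The proof does not use that theory.
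\end{remark}

\section{The main construction}\label{sec:main}

Now let $\cB$ be any braided fusion category. Let $\Rep(G)$ be the maximal Tannakian subcategory of its centre and put $\cC=\cB_G$. By Deligne's theorem \cite{Del}, $Z_2(\cC)$ is $\Vec$ or $\sVec$. In this section we embed $\cC$ in a crossed braided category for a larger group, treating both cases together. We start with a well-known fact (see \cite{JF} for references).

\begin{proposition}\label{prop:inflate}
Let $\Gamma$ be a finite group, let $n\ge2$, and let $M$ be a finite $\Gamma$-module or $\bC^\times$. Each class in $\rH^n(\Gamma;M)$ vanishes on some finite group $H\epi\Gamma$.
\end{proposition}
\begin{proof}
A class with values in $\bC^\times$ comes from the $|\Gamma|$-th roots of unity, so assume $M$ is finite. A class of degree $2$ vanishes on the extension it classifies. For $n>2$, embed $M$ in the acyclic module $I$ of functions $\Gamma\to M$. The connecting map $\rH^{n-1}(\Gamma;I/M)\to\rH^n(\Gamma;M)$ is onto and commutes with inflation, so we may induct on $n$.
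\end{proof}

Next we recall extension theory. Let $\cX$ be an indecomposable semisimple left $\cC$-module category. The braiding and its reverse make $x\otimes-$ a module endofunctor in two ways. This gives two tensor functors $\alpha^\pm$ from $\cC$ to the dual fusion category, which has the same Frobenius--Perron dimension as $\cC$. The module $\cX$ is \define{invertible} if and only if $\alpha^+$, equivalently $\alpha^-$, is an equivalence \cite[Proposition~4.2]{ENO10}. Invertible modules, with module equivalences up to isomorphism, form a $2$-group $\Pic(\cC)$ with finite $\pi_0$ and $\pi_1$. The formula $\partial\cX=(\alpha^-)^{-1}\alpha^+$ defines a homomorphism to the $2$-group $\Aut(\cC)$ of braided autoequivalences \cite[\S5]{ENO10}.

For $g\in\Aut(\cC)$, call a monoidal isomorphism $\alpha^+\cong\alpha^-g$ a \define{$g$-braiding} on $\cX$. When $\cX$ is invertible, this is the same as an isomorphism $\partial\cX\cong g$. Explicitly, it is a natural isomorphism $s_{x,m}:x\otimes m\to g(x)\otimes m$ such that
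\begin{align}
s_{x,y\otimes m}&=(c_{y,gx}\otimes\id)(\id_y\otimes s_{x,m})(c_{x,y}\otimes\id),\label{eq:braiding}\\
s_{x\otimes y,m}&=(\id_{gx}\otimes s_{y,m})(c_{y,gx}\otimes\id)(\id_y\otimes s_{x,m})(c_{y,x}^{-1}\otimes\id).\notag
\end{align}
By the hexagon axioms, the double braiding in a crossed braided category satisfies these equations when $x,y$ have neutral degree and $m$ has degree $g$.

\begin{theorem}[{\cite[Theorem~7.12 and \S8]{ENO10}; see also \cite[\S8]{DN}}]\label{thm:ENO}
A homomorphism $\rho:H\to\Pic(\cC)$ from a finite group has an obstruction $O_4(\rho)\in\rH^4(H;\bC^\times)$, natural in $H$. If it vanishes, then $\bigoplus_h\rho(h)$ is a braided $H$-crossed fusion category with neutral component $\cC$, whose double braiding identifies the action of $H$ on $\cC$ with $\partial\rho$. \qed
\end{theorem}

To apply this we need invertible modules. A \define{$\cC$-component} of a fusion category containing $\cC$ is one of its indecomposable summands as a left $\cC$-module.

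\begin{proposition}\label{prop:invertible}
Let $\cZ$ be a braided $G$-crossed fusion category with $\cC\subset\cZ_e$ as a $G$-stable subcategory. Then every $\cC$-component $\cX$ of $\cZ_g$ is invertible.
\end{proposition}
\begin{proof}
Let $s$ be the double braiding, a $g$-braiding on $\cX$. By equality of dimensions it is enough to show that $\alpha^+$ is fully faithful. By rigidity, this amounts to $\Hom(\alpha^+(x),\id_\cX)=0$ for simple $x\not\cong\one$. So let $x$ be simple, and let $\phi_m:x\otimes m\to m$ be a nonzero module transformation, so that
\[ \phi_{y\otimes m}=(\id_y\otimes\phi_m)(c_{x,y}\otimes\id)\qquad(y\in\cC). \]
Using naturality of $s$, then \eqref{eq:braiding}, then naturality of $\phi$, we find
\begin{align*}
s_{y,m}(\id_y\otimes\phi_m)&=(\id_{gy}\otimes\phi_m)\,s_{y,x\otimes m}\\
&=\phi_{gy\otimes m}(\id_x\otimes s_{y,m})(c_{y,x}\otimes\id)
=s_{y,m}\,\phi_{y\otimes m}(c_{y,x}\otimes\id).
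\end{align*}
Hence $\id_y\otimes\phi_m=(\id_y\otimes\phi_m)(c_{x,y}c_{y,x}\otimes\id)$. Choose a simple $m$ with $\phi_m\ne0$. The corresponding map $x\to m\otimes m^*$ is injective, so $c_{x,y}c_{y,x}=\id$ for all $y$. Thus $x\in Z_2(\cC)$.

If $x=f$, then $\phi_m$ is an isomorphism and $\phi_{f\otimes m}=-\id_f\otimes\phi_m$. But naturality gives $\phi_m\phi_{f\otimes m}=\phi_m(\id_f\otimes\phi_m)$, a contradiction. So $x\cong\one$.
\end{proof}

For trivial $G$, compare the description of braided module categories in \cite{DN,JFR}. A related result on lifting autoequivalences, which starts from a minimal extension, is proved in \cite{LT}.

\begin{proposition}\label{prop:crossed}
There are a finite group $H\epi G$ and a faithfully graded braided $H$-crossed fusion category $\cY$ with $\cY_e=\cC$, such that $H$ acts on $\cC$ through the given action of $G$. They can be chosen so that every invertible module with a $g$-braiding, for $g\in G$, is equivalent to some $\cY_h$ with its double braiding.
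\end{proposition}
\begin{proof}
Let $\cG$ be the homotopy fibre product of $G\to\Aut(\cC)$ and $\partial$. Its objects are triples $(g,\cX,s)$, where $s$ is a $g$-braiding on an invertible module $\cX$. Its homotopy groups are finite, since those of $\Pic(\cC)$ are and $\id_\cC$ has finitely many monoidal automorphisms.

The category $Z_1(\cB)_G$ is $G$-crossed braided and contains $\cC$. It is faithfully graded, because $Z_1(\cB)$ is nondegenerate. By Proposition~\ref{prop:invertible}, $\pi_0\cG\to G$ is therefore onto.

Apply Proposition~\ref{prop:inflate} to the associator class of $\cG$ in $\rH^3(\pi_0\cG;\pi_1\cG)$. This gives a finite group $H$ and an essentially surjective homomorphism $H\to\cG$. Apply it again, enlarging $H$, to kill $O_4$ of the composite $H\to\cG\to\Pic(\cC)$. Now use Theorem~\ref{thm:ENO}.
\end{proof}

We obtain full braided inclusions $\cB=\cC^G\subset\cC^H\subset\cY^H$. By (F3),
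\begin{equation}\label{eq:centre}
Z_2(\cY^H)\subset Z_2(\cC)^H,\qquad Z_2(\cY^H)\cap\Rep(H)=\Vec,\qquad\FPdim\cY^H=|H|\FPdim\cC^H.
\end{equation}

\begin{proposition}\label{prop:centralizer}
Let $\cC^H\mono\cM$ be a minimal nondegenerate extension, and let $\cD$ be the centralizer of $\cB$ in $\cM$. Then $\cD_H$ has neutral component $Z_2(\cC)$. Consequently $\cD$ is $\sqrt2$-integral, and it is integral if $Z_2(\cC)=\Vec$.
\end{proposition}
\begin{proof}
Certainly $\Rep(H)\subset\cD$. The image of $\cB$ generates $\cC$, so $\cB$ and $\Rep(H)$ together generate $\cC^H$. The centralizer of $\Rep(H)$ in $\cD$ is thus $(\cC^H)'=Z_2(\cC)^H$, which proves the first claim. For simple $y\in\cD_H$, the object $y\otimes y^*$ lies in $Z_2(\cC)$ and contains each invertible object at most once. So it is $\one$ or $\one\oplus f$, and $\FPdim y$ is $1$ or $\sqrt2$ accordingly. Finally, a simple object of $\cD$ is a sum of such $y$ from a single orbit.
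\end{proof}

If $Z_2(\cB)$ is Tannakian, then $Z_2(\cC)^H=\Rep(H)$. By \eqref{eq:centre} and (F1), $\cY^H$ is then a minimal nondegenerate extension of $\cC^H$, and so it is a Galois extension of $\cB$.

The pseudounitarity statement in (b) follows as in \cite{JFR,JF}. Suppose that $\cB$ is pseudounitary and that $\cB\mono\cM$ has $\sqrt2$-integral centralizer $\cD$. By (F1) and (F2),
\[ \dim\cM=\dim\cB\cdot\dim\cD=\FPdim\cB\cdot\FPdim\cD=\FPdim\cM. \]
The positive spherical structure on $\cM$ \cite[Proposition~8.23]{ENO05} restricts to the one on $\cB$.

\section{The non-Tannakian case}\label{sec:super}

When $\cC$ is slightly degenerate, $\cY^H$ may still have a fermion in its centre. In this section we remove it, and then prove (c).

Following \cite{JFR}, attach to a simple object $m$ of a braided fusion category $\cP$ the scalar $\eta(m)=\mathrm{ev}_m\circ c_{m,m^*}\circ\mathrm{coev}_m$. If $\cP$ is spherical, with twists $\theta_m$ and dimensions $d_m$, then $\eta(m)=\theta_m^{-1}d_m$, and $d_m$ is real and nonzero. For invertible $a$ it follows that
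\begin{equation}\label{eq:eta}
\eta(m^*)=\eta(m)\ne0,\qquad\eta(a\otimes m)=q(a)^{-1}\beta(a,m)^{-1}\eta(m).
\end{equation}
These formulas hold without a spherical structure. Indeed, $\cP$ has a \define{sphericalization} $\tilde\cP$ \cite[\S7.21]{EGNO}. This is a spherical braided fusion category with a braided functor to $\cP$, whose simple objects are two lifts of each simple object of $\cP$. The two lifts differ by the nontrivial lift of $\one$, and the functor preserves $\eta$.

\begin{proposition}\label{prop:gauss}
Let $\cC$ be a slightly degenerate subcategory of a braided fusion category $\cP$. Let $\cX$ be a $\cC$-component of $\cP$ on which $\beta(f,-)=-1$. Then
\[ \gamma(\cX):=\sum_{m\in\cX\text{ simple}}\eta(m)\FPdim(m)\ne0. \]
\end{proposition}
\begin{proof}
We adapt the usual calculation of the product of the two Gauss sums of a modular category. Replace $\cP,\cC,\cX$ by their preimages in $\tilde\cP$. This doubles $\gamma$, and $\cX$ is still one component. The centre of $\cC$ now has four simple objects $x$. They are invertible and satisfy $q(x)\beta(x,m)=1$ for $m\in\cX$. Below, $x,y$ run over the simple objects of $\cC$, and $m,n$ over those of $\cX$.

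Let $N_{xm}^n$ be the fusion multiplicities. The matrix $\sum_x\FPdim(x)N_{xm}^n$ is symmetric, has positive entries, and is proportional to an idempotent. By the Perron--Frobenius theorem it has rank one, so it equals $\kappa\FPdim(m)\FPdim(n)$ for some $\kappa>0$. The $S$-matrix satisfies $\theta_x\theta_mS_{xm}=\sum_nN_{xm}^n\theta_nd_n$ \cite[\S8.13]{EGNO}. Hence
\begin{equation}\label{eq:product}
\kappa\,\gamma(\cX)\sum_n\theta_nd_n\FPdim(n)=\sum_x\FPdim(x)\,\theta_x\sum_md_mS_{xm}.
\end{equation}

The element $r=\sum_md_m[m]$ of the Grothendieck ring satisfies $[y]r=d_yr$. Apply the ring homomorphism $[p]\mapsto S_{xp}/d_x$. We see that $\sum_md_mS_{xm}=0$ unless $S_{xy}=d_xd_y$ for all $y$, that is, unless $x\in Z_2(\cC)$ \cite[Proposition~8.20.5]{EGNO}. For $x\in Z_2(\cC)$ we have $\theta_xS_{xm}=q(x)\beta(x,m)d_m=d_m$. So the right side of \eqref{eq:product} is $4\sum_md_m^2>0$.
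\end{proof}

The next statement is the main theorem of \cite{JFR}. Starting from a component of $Z_1(\cC)$ is their idea. The new step is the use of $\gamma$ in place of their Klein bottle invariant.

\begin{proposition}\label{prop:mne}
Every slightly degenerate braided fusion category $\cC$ has a nondegenerate extension of Frobenius--Perron dimension $2\FPdim\cC$.
\end{proposition}
\begin{proof}
\emph{Step 1: a cyclic extension.}
Since $Z_1(\cC)$ is nondegenerate, it has a $\cC$-component on which $\beta(f,-)=-1$. By Propositions~\ref{prop:invertible} and~\ref{prop:crossed}, with $G$ trivial, this component occurs as $\cY_h$ in a crossed braided extension of $\cC$ whose group acts trivially on $\cC$. Restrict the grading and the action to the cyclic group $\langle h\rangle$, and equivariantize. The result is a braided fusion category $\cP$, faithfully graded by $\langle h\rangle$, with $\cP_e=\cC\boxtimes\Rep(\langle h\rangle)$. On $\cP_h$ we have $\beta(f,-)=-1$, and $\beta(\chi,-)=\chi(h)$ for each character $\chi$.

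Let $\cX$ be a $\cC$-component of $\cP_h$. By \eqref{eq:eta}, $\gamma(\chi\otimes\cX)=\chi(h)^{-1}\gamma(\cX)$. Proposition~\ref{prop:gauss} then shows that the components $\chi\otimes\cX$ and $\cX$ are different when $\chi\ne1$. It follows that $m\otimes m^*\in\cC$ for every simple $m\in\cX$. Indeed, a summand $\chi\otimes x$ with $x\in\cC$ makes $m$ a summand of $\chi\otimes x\otimes m$, which forces $\chi=1$.

Let $\cQ$ be the fusion subcategory generated by $\cX$. It contains $\cC$. Since it is braided, $n\otimes n^*\in\cC$ for all simple $n\in\cQ$. So $\cC$ contains the neutral component of the universal grading of $\cQ$, and is therefore the neutral component of a quotient grading \cite[\S3]{GN}. The pieces of that grading are the $\cC$-components. Thus $\cQ=\bigoplus_{k\in\bZ/N}\cQ_k$ for some $N$, with $\cQ_0=\cC$ and $\cQ_1=\cX$. We have $\beta(f,-)=(-1)^k$ on $\cQ_k$, so $N$ is even.

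\emph{Step 2: an invertible object of degree two.}
By (F1), the centralizer of $\cC$ in $\cQ$ has dimension $N$. Its neutral component $\langle f\rangle$ has dimension $2$, so it is supported on all even degrees. Choose a simple object $a$ of degree $2$ in it. Then $a\otimes a^*\in\langle f\rangle$, and $f\otimes a\not\cong a$ because $\eta(f\otimes a)=-\eta(a)$. So $a$ is invertible. As $a$ centralizes $\cQ_0$, there is an $N$-th root of unity $\zeta$ with $\beta(a,-)=\zeta^k$ on $\cQ_k$.

The map $m\mapsto a\otimes m^*$ permutes the simple objects of $\cX$ and preserves their dimensions. By \eqref{eq:eta} it multiplies $\eta$ by $q(a)^{-1}\zeta$. Since $\gamma(\cX)\ne0$, we conclude that $q(a)=\zeta$.

\emph{Step 3: dividing by $a$.}
Choose $\lambda$ with $\lambda^4=\zeta^{-1}$. Form $\cR=\bigoplus_{k\in\bZ/4N}\cQ_{k\bmod N}$, and multiply its braiding between degrees $j$ and $k$ by the bicharacter $\lambda^{jk}$. Regard $a$ as an object of degree $2$ in $\cR$. Its self-braiding is now $\zeta\lambda^4=1$, and its double braiding with degree $k$ is $\zeta^k\lambda^{4k}=1$. So $\langle a\rangle$ is a Tannakian subcategory of $Z_2(\cR)$.

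The only simple object of $Z_2(\cR)$ of degree $0$ is $\one$. Any simple object of $Z_2(\cR)$ centralizes $f$, so has even degree, and a power of $a$ moves it to degree $0$. Hence $Z_2(\cR)=\langle a\rangle$, and $a$ has order $2N$. The deequivariantization of $\cR$ by $\langle a\rangle$ is therefore nondegenerate, of dimension $2\FPdim\cC$. It contains $\cC$ fully faithfully, since the nontrivial powers of $a$ have nonzero degree.
\end{proof}

We can now finish (b). Suppose that $\cC=\cB_G$ is slightly degenerate, and take $\cY$ from Proposition~\ref{prop:crossed}. The category $Z_2(\cC)^H$ is $\bZ/2$-graded with even part $\Rep(H)$, and its odd objects lie over multiples of $f$. So by \eqref{eq:centre} the centre of $\cY^H$ is $\Vec$ or $\sVec$. By Proposition~\ref{prop:mne}, $\cY^H$ has a nondegenerate extension $\cM$ of dimension at most $2|H|\FPdim\cC^H$. The centralizer of $\cC^H$ in $\cM$ then has dimension at most $2|H|$, so it equals $Z_2(\cC)^H$. Proposition~\ref{prop:centralizer} shows that $\cB\mono\cM$ has $\sqrt2$-integral centralizer.

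It remains to decide when $\sqrt2$ can be avoided. We use two known operations: gluing two extensions along $\cB$, as in \cite{LKW,Sch}, and modifying an extension by Ising categories, as in \cite{16fold,Bur}.

\begin{proposition}\label{prop:criterion}
Let $\cB\mono\cM$ be a nondegenerate extension with $\sqrt2$-integral centralizer $\cD$. Then $\cB$ has a Galois extension if and only if $\cD$ has a sign object.
\end{proposition}
\begin{proof}
Let $\cB\mono\cM_1$ be Galois, with centralizer $\cD_1$. The canonical algebra $L=\bigoplus_xx\boxtimes x^*$ in $\cB\boxtimes\cB^\rev$ is connected \'etale, of dimension $\FPdim\cB$. Its local modules in $\cM\boxtimes\cM_1^\rev$ form a nondegenerate category $\cN$ of dimension
\[ \FPdim\cM\cdot\FPdim\cM_1/(\FPdim L)^2=\FPdim\cD\cdot\FPdim\cD_1 \]
\cite[Lemma~3.5, Corollaries~3.30 and~3.32]{DMNO}. Both $\cD$ and $\cD_1^\rev$ centralize $L$, and neither contains a nontrivial simple summand of $L$. So the free module functor embeds each of them in $\cN$. Their images centralize each other, and by (F1) the centralizer of $\cD$ is exactly $\cD_1^\rev$. Thus $\cD$ has a Galois extension, and Proposition~\ref{prop:necessary} gives a sign object.

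Conversely, let $t\in\cD$ be a sign object. It centralizes itself, so $q(t)=\pm1$. Let $(\cJ,j)$ be $(\cI,\psi)$ if $q(t)=-1$, and $(\cI\boxtimes\cI,\psi\boxtimes\psi)$ if $q(t)=1$. Then $j$ is a sign object of $\cJ$, and $t\boxtimes j$ generates a copy of $\Rep(\bZ/2)$ in $\cM\boxtimes\cJ$. Let $\cW$ be its centralizer. The deequivariantization $\cW_{\bZ/2}$ is nondegenerate, and $\cB$ embeds in it because $\cB\subset\cW$ and $t\boxtimes j\notin\cB$. By (F1), the centralizer of $\cB$ there is $(\cW\cap(\cD\boxtimes\cJ))_{\bZ/2}$. A simple object of $\cD\boxtimes\cJ$ lies in $\cW$ exactly when the dimensions of its two factors are both in $\bZ$ or both in $\sqrt2\,\bZ$. So the intersection is integral. Dimensions in its deequivariantization are rational algebraic integers, so that is integral too.
\end{proof}

Finally, suppose that $Z_2(\cB)$ is not Tannakian and $\rH^2(G;\bZ/2)=0$. Take the centralizer $\cD$ constructed for (b), and let $K=\ker(H\to G)$. Since $\cD$ centralizes $\Rep(G)$, the grading of $\cD_H$ is supported in $K$. Its support is all of $K$, because $\FPdim\cD_H=2|K|$ and its neutral component is $\sVec$. Each graded piece has either two invertible simple objects or one simple object of dimension $\sqrt2$. Recording which case occurs gives an $H$-invariant homomorphism $K\to\{\pm1\}$. By the inflation--restriction sequence, it extends to a homomorphism $H\to\{\pm1\}$. This extension, as an object of $\Rep(H)\subset\cD$, is a sign object. This completes the proof of the Main Theorem.

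\end{document}
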